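\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Up}{\Upsilon}

\title{\bf Positive multi-bump solutions for a Schr\"odinger-Poisson
system in $\R^3$ by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alves and Yang on positive
multi-bump solutions of the system
\[
\begin{cases}
-\Delta u+(\lambda a(x)+1)u+\phi u=f(u) & \text{in } \R^3,\\
-\Delta\phi=u^2 & \text{in } \R^3,
\end{cases}
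\]
where $\lambda$ is large and the well of $a\ge0$ has $k$ components.
One constrained minimization yields the solutions, their convergence as
$\lambda\to\infty$, and a least energy solution of the limit problem.
The proof uses no penalization, $L^\infty$ estimate, Palais-Smale
sequence, degree or deformation.
\end{abstract}

\section{Introduction}

This paper is prompted by the work of Alves \& Yang \cite{AY} on the
Schr\"odinger-Poisson system
\[
\begin{cases}
-\Delta u+(\lambda a(x)+1)u+\phi u=f(u) & \text{in } \R^3,\\
-\Delta\phi=u^2 & \text{in } \R^3,
\end{cases}
\tag*{$(SP)_\lambda$}
\]
where $\lambda>0$ and the functions $a:\R^3\to[0,\infty)$ and
$f:\R\to\R$ are continuous. Here $u$ is the profile of a charged
standing wave and $\phi$ is the electrostatic potential that it creates.
Background on the model can be found in Benci \& Fortunato \cite{BF} and
Ruiz \cite{Ruiz}.

The second equation is solved by a Newtonian potential. As in \cite{AY},
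we omit the factor $1/4\pi$, whose value plays no role. The system then
becomes
\[
-\Delta u+(\lambda a(x)+1)u+\phi_uu=f(u)\ \text{ in }\R^3,\qquad
\phi_u(x)=\int\frac{u^2(y)}{|x-y|}\,dy .
\tag*{$(P)_\lambda$}
\]
Integrals with no domain indicated are over $\R^3$. We write
\[
\|u\|^2=\int(|\nabla u|^2+u^2),\qquad
\|u\|_\lambda^2=\|u\|^2+\lambda\int au^2,\qquad F(t)=\int_0^tf(r)\,dr .
\]
Hardy's inequality gives $0\le\phi_u\le\|u\|^2$. Weak solutions of
$(P)_\lambda$ are the critical points of
\[
I_\lambda(u)=\frac12\|u\|_\lambda^2+\frac14\int\phi_uu^2-\int F(u)
\]
on the Hilbert space $E=\{u\in H^1(\R^3):\int au^2<\infty\}$, normed by
$\|\cdot\|_\lambda$.

The hypotheses are those of \cite{AY}. The potential satisfies
\begin{itemize}
\item[$(a_1)$] $\Omega=\operatorname{int}a^{-1}(\{0\})$ is nonempty and
has $k$ connected components $\Omega_1,\dots,\Omega_k$, at positive
distance from one another.
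\end{itemize}
It is understood in $(a_1)$ that $\Omega$ is bounded and that
\begin{equation}\label{reg}
u\in H^1(\R^3),\quad au=0\text{ a.e.}
\quad\Longrightarrow\quad u\in H^1_0(\Omega),
\end{equation}
which holds, for instance, if $a^{-1}(\{0\})=\overline\Omega$ and
$\partial\Omega$ is Lipschitz. Both properties are taken for granted in
\cite{AY}: see (1.3), (3.9) and the proof of Proposition 4.1(ii) there.
Neither can simply be dropped (Remark \ref{rem}). Nothing else is
required of $a$ at infinity.

Only positive solutions are sought, so $f(t)=0$ for $t\le0$. For $t>0$
the conditions are
\begin{itemize}
\item[$(f_1)$] $f(t)/t\to0$ as $t\to0$;
\item[$(f_2)$] $f(t)/t^5\to0$ as $t\to\infty$;
\item[$(f_3)$] $0<\theta F(t)\le tf(t)$ for some constant $\theta>4$;
\item[$(f_4)$] $f(t)/t^3$ is increasing.
\end{itemize}
It is standard that then $I_\lambda\in C^1(E)$ and
$I_0\in C^1(H^1(\R^3))$.

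For the equation without the nonlocal term, Ding \& Tanaka \cite{DT}
found a positive solution concentrating on any prescribed family of
wells, and Alves \cite{Alves} treated the $p$-Laplacian. Systems with a
steep well were studied by Jiang \& Zhou \cite{JZ}, and the multi-bump
result for $(SP)_\lambda$ is due to Alves \& Yang \cite{AY}. Their proof
follows the scheme of \cite{DT}. They first solve the limit problem.
Then they penalize $f$ in the manner of del Pino \& Felmer \cite{dPF},
prove two Palais-Smale conditions, and remove the penalization by Moser
iteration. Finally they estimate a minimax level by means of Neumann
problems and degree theory, and conclude with a deformation flow. The
scheme was adapted to Kirchhoff problems by Alves \& Figueiredo
\cite{AF}. For the Choquard equation, Alves, N\'obrega \& Yang
\cite{ANY} avoid the penalization when some set $\{a\le M_0\}$, $M_0>0$,
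has finite measure, but they keep the Palais-Smale analysis and the
flow.

We replace all of these steps by one minimization. Three points make
this possible.

\medskip
\noindent 1- We change the heights of the bumps of $u$ by multiplying it
by a function $m_s$ whose \emph{fourth power} is affine in a
finite-dimensional parameter $s$. Every term of $I_\lambda(m_su)$ except
the $H^1$ norm is then concave in $s$, even though the bumps overlap and
interact. See Section 2.

\medskip
\noindent 2- We minimize $\max_sI_\lambda(m_su)$, requiring the integral
of $F(u)$ to be $1$ on each chosen well and at most a small $\delta$ on
the rest of $\R^3$. These constraints keep the bumps from vanishing, and
they give both coercivity and weak lower semicontinuity. See Section 3.

\medskip
\noindent 3- A single energy inequality shows that the minimizers
converge strongly as $\lambda\to\infty$. Hence, for large $\lambda$, the
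bound $\delta$ is not reached and the maximum in $s$ is attained at only
one point. A first variation then gives a solution. See Sections 4
and 5.

\medskip
Several ingredients are borrowed. Minimizing a maximum over amplitudes
is the Nehari method in the form given by Szulkin \& Weth \cite{SW} and
Li \& Zhou \cite{LZ}. The closest use of it known to us is by Sato \&
Tanaka \cite{ST}, who treat the local equation with two wells after
eliminating the exterior region by a separate reduction. Multi-bump
solutions have also been found on Nehari-type sets by Li \& Wang
\cite{LW}, Ramos \& Tavares \cite{RT} and Noris \& Verzini \cite{NV}.
For pieces with disjoint supports, concavity after a power change of the
amplitudes appears in Ghimenti \& Van Schaftingen \cite{GVS}, and it is
applied to the limit problem in \cite{ANY}. Prescribing the potential
energy is familiar from Berestycki \& Lions \cite{BeL}. Our use of
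Fatou's lemma follows Brezis \& Lieb \cite{BrL}, and we differentiate a
maximum as Danskin does in \cite{Da}. What we add is the multiplier
$m_s$, which carries the concavity over to the problem in $\R^3$, and
its combination with the constraints in point 2.

The result to be proved is \cite[Theorem 1.2]{AY}.

\begin{theorem}\label{main}
Let $(a_1)$ and $(f_1)$--$(f_4)$ hold. There is $\lambda_0>0$ such that
to each nonempty $\Up\subset\{1,\dots,k\}$ there corresponds a family
$(u_\lambda)_{\lambda\ge\lambda_0}$ of positive solutions of
$(P)_\lambda$ with the following behavior. Every sequence
$\lambda_n\to\infty$ has a subsequence along which $u_{\lambda_n}$
converges strongly in $H^1(\R^3)$. The limit vanishes outside
$\Omega_\Up=\bigcup_{j\in\Up}\Omega_j$ and is a least energy solution of
\[
\begin{cases}
-\Delta u+u+\Big(\displaystyle\int_{\Omega_\Up}
\frac{u^2(y)}{|x-y|}\,dy\Big)u=f(u)\ \text{ in }\Omega_\Up,\\[2mm]
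u\in H^1_0(\Omega_\Up),\qquad u>0\ \text{ in }\Omega_j
\text{ for all }j\in\Up .
\end{cases}
\tag*{$(P)_{\infty,\Up}$}
\]
\end{theorem}

Least energy has the same meaning as in \cite{AY}. Extend the elements
of $H^1_0(\Omega_\Up)$ by zero, and let $J$ be the restriction of
$I_\lambda$ to this space; it does not depend on $\lambda$. With
$u_j=u\mathbf 1_{\Omega_j}$, put
\[
\cM_\Up=\{u\in H^1_0(\Omega_\Up): u_j\ne0,\ J'(u)u_j=0\ \ \forall j\in\Up\},
\qquad c_\Up=\inf_{\cM_\Up}J .
\]
All solutions of $(P)_{\infty,\Up}$ lie in $\cM_\Up$, and a least energy
solution is one with $J(u)=c_\Up$. Its existence is part of what we
prove.

For positivity we use the strong maximum principle in the following form
\cite[Theorem 8.18]{GT}. Let $U$ be open and connected, let
$V\in L^\infty_{loc}(U)$, and let $0\le v\in H^1(U)$ satisfy
$-\Delta v+Vv\ge0$ weakly. Then either $v=0$, or $v$ has a positive
essential infimum on every ball compactly contained in $U$.

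\section{The set $\cM_\Up$}

We number the wells so that $\Up=\{1,\dots,l\}$, and we set
\[
N_j(u)=\int_{\Omega_j}F(u)\quad(j\in\Up),\qquad
N_0(u)=\int_{\R^3\setminus\Omega_\Up}F(u).
\]
These functionals are of class $C^1$ on $H^1(\R^3)$.

By $(f_1)$--$(f_3)$ we have $0\le F(t)\le t^2/16+Kt^6$ for some $K>0$.
So $P(t)=t^2/8+32Kt^6$ satisfies
\begin{equation}\label{P}
F(t+r)\le P(t)+P(r)\quad\forall t,r\in\R,
\qquad\text{and in particular } F\le P .
\end{equation}
By the Sobolev inequality we can fix $\delta\in(0,1)$ such that
$\int P(v)\le\frac14\|v\|^2$ whenever $\|v\|^2\le4\delta$. Therefore
\begin{equation}\label{delta}
\min\Big\{\delta,\int P(v)\Big\}\le\frac14\|v\|^2
\qquad\forall v\in H^1(\R^3).
\end{equation}

Choose $\chi_1,\dots,\chi_k\in C_c^\infty(\R^3,[0,1])$ with disjoint
supports and $\chi_j=1$ on $\Omega_j$. For $s\in(0,\infty)^l$ define
\[
m_s(x)=\Big(1+\sum_{j\in\Up}(s_j-1)\chi_j(x)\Big)^{1/4}.
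\]
This function is smooth and positive. It equals $s_j^{1/4}$ on
$\Omega_j$ for $j\in\Up$, and it equals $1$ on the other wells and
outside a fixed ball $B\supset\Omega$. Multiplication by $m_s$ is thus
an isomorphism of $H^1(\R^3)$ and of $E$, which depends smoothly on $s$
in the operator norm.

\begin{lemma}\label{concave}
For $u\in E$ and $\lambda\ge0$, the function
$s\mapsto I_\lambda(m_su)-\frac12\|m_su\|^2$ is concave on
$(0,\infty)^l$.
\end{lemma}

\begin{proof}
In terms of $\rho=m_s^4$, which is affine in $s$, this function is
\[
\frac\lambda2\int au^2\sqrt\rho
+\frac14\iint\frac{u^2(x)u^2(y)}{|x-y|}\sqrt{\rho(x)\rho(y)}\,dx\,dy
-\int F(\rho^{1/4}u).
\]
The square root and the geometric mean are concave. Moreover
$\rho\mapsto F(\rho^{1/4}t)$ is convex. Indeed, it vanishes if $t\le0$,
and if $t>0$ its derivative
$\frac{t^4}{4}f(\rho^{1/4}t)/(\rho^{1/4}t)^3$ is increasing by $(f_4)$.
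\end{proof}

\begin{corollary}\label{cor}
Let $u\in H^1_0(\Omega_\Up)$ with $u_j\neq0$ for all $j\in\Up$. Then
$s\mapsto J(m_su)$ is strictly concave on $(0,\infty)^l$, and $s$
maximizes it if and only if $m_su\in\cM_\Up$.
\end{corollary}

\begin{proof}
The term left out of Lemma \ref{concave} is
$\frac12\|m_su\|^2=\frac12\sum_j\sqrt{s_j}\,\|u_j\|^2$, which is
strictly concave. Also $4s_j\,\partial_{s_j}J(m_su)=J'(w)w_j$, where
$w=m_su$.
\end{proof}

\begin{lemma}\label{cube}
For each $b>0$ there is a compact cube $Q_b\subset(0,\infty)^l$
containing $(1,\dots,1)$ with the following property. If
$u\in H^1_0(\Omega_\Up)$, $\|u\|^2\le b$ and $N_j(u)=1$ for all
$j\in\Up$, then $m_\sigma u\in\cM_\Up$ for some
$\sigma\in\operatorname{int}Q_b$.
\end{lemma}

\begin{proof}
Let $h(t)=J(\sum_jt_ju_j)$ for $t\in[0,\infty)^l$. By $(f_3)$,
$F(r)/r^\theta$ is nondecreasing for $r>0$. Hence $\int F(t_ju_j)$ is at
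least $t_j^\theta$ if $t_j\ge1$, and at most $t_j^\theta$ if $t_j\le1$.
For $T=\max_jt_j\ge1$ this gives
\[
h(t)\le\tfrac12bT^2+\tfrac14b^2T^4-T^\theta,
\]
which is negative for $T\ge T_b$, where $T_b>1$ is independent of $u$.
Since $h(0)=0$, the function $h$ attains its maximum at a point $t$ with
all $t_j<T_b$.

By \eqref{delta} and $\int P(u_j)\ge N_j(u)=1$, we have
$\|u_j\|^2\ge4\delta$. Suppose that $t_j\le\sqrt\delta/2$ for some $j$.
Raising $t_j$ to $\sqrt\delta$ does not lower the nonlocal term, so it
increases $h$ by at least
\[
\tfrac12\big(\delta-\tfrac\delta4\big)4\delta-\delta^{\theta/2}
=\tfrac32\delta^2-\delta^{\theta/2}>0,
\]
a contradiction. By Corollary \ref{cor}, we may take $\sigma_j=t_j^4$
and $Q_b=[\delta^2/16,T_b^4]^l$.
\end{proof}

If $u\in H^1_0(\Omega_\Up)$ and every $u_j$, $j\in\Up$, has a nonzero
positive part, we can multiply the $u_j$ by positive constants so that
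$N_j(u)=1$ for all $j\in\Up$. Thus $\cM_\Up\neq\emptyset$ by Lemma
\ref{cube}. For $w\in\cM_\Up$, Corollary \ref{cor} gives
\begin{equation}\label{top}
J(m_sw)\le J(w)\qquad\forall s\in(0,\infty)^l .
\end{equation}
Letting $s\to0$, we see that $0\le c_\Up<\infty$.

\section{An auxiliary minimization problem}

Fix $b=2(c_\Up+l+1)$ and $Q=Q_b$. For $\lambda>0$ we minimize
\[
\Psi_\lambda(u)=\max_{s\in Q}I_\lambda(m_su)
\]
over the set
\[
\cA=\{u\in E:\ N_j(u)=1\ \ \forall j\in\Up,\quad N_0(u)\le\delta\}.
\]
The next lemma contains all the compactness that we need.

\begin{lemma}\label{lsc}
Let $u_n\in\cA$ and $u\in E$, with $u_n\to u$ weakly in $H^1(\R^3)$ and
a.e. Then $u\in\cA$ and, for fixed $s\in Q$ and $\lambda\ge0$,
\[
I_\lambda(m_su_n)\ge I_\lambda(m_su)+\tfrac14\|m_s(u_n-u)\|^2+o_n(1).
\]
\end{lemma}

\begin{proof}
Put $v_n=m_su_n$ and $v=m_su$. The sequences $(u_n)$ and $(v_n)$ are
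bounded in $L^6$, and $F(t)=o(t^6)$ at infinity. By Vitali's theorem,
$F(u_n)\to F(u)$ and $F(v_n)\to F(v)$ in $L^1(B)$. In particular
$N_j(u)=1$ for $j\in\Up$. Fatou's lemma gives $N_0(u)\le\delta$, so
$u\in\cA$.

The functions $P(v_n-v)+P(v)-F(v_n)$ are nonnegative by \eqref{P}, and
Fatou's lemma applied to them yields
\[
\int_{\R^3\setminus B}\big(F(v_n)-F(v)\big)\le\int P(v_n-v)+o_n(1).
\]
The left side is also at most $\delta$, because $v_n=u_n$ outside $B$.
By \eqref{delta} and the convergence in $L^1(B)$,
\[
\int F(v_n)\le\int F(v)+\tfrac14\|v_n-v\|^2+o_n(1).
\]
On the other hand,
$\frac12\|v_n\|^2=\frac12\|v\|^2+\frac12\|v_n-v\|^2+o_n(1)$. The two
remaining terms of $I_\lambda$ are lower semicontinuous by Fatou's
lemma.
\end{proof}

\begin{proposition}\label{exist}
For every $\lambda>0$, $\Psi_\lambda$ has a minimizer $z_\lambda$ on
$\cA$. It satisfies $\Psi_\lambda(z_\lambda)\le c_\Up$ and
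$\|z_\lambda\|_\lambda^2\le b$.
\end{proposition}

\begin{proof}
Since $(1,\dots,1)\in Q$,
\begin{equation}\label{coercive}
\Psi_\lambda(u)\ge I_\lambda(u)\ge\tfrac12\|u\|_\lambda^2-l-1
\qquad\forall u\in\cA .
\end{equation}
Let $w\in\cM_\Up$. Each $w_j$ has a nonzero positive part, because
$\int f(w_j)w_j\ge\|w_j\|^2>0$. Hence $u=\sum_jt_jw_j\in\cA$ for
suitable $t_j>0$. Every $m_su$ has the form $m_{s'}w$, so
$\Psi_\lambda(u)\le J(w)$ by \eqref{top}. Thus
$\inf_\cA\Psi_\lambda\le c_\Up$.

By \eqref{coercive}, some minimizing sequence $(u_n)$ converges weakly
in $E$ and a.e.\ to a function $z_\lambda$. Lemma \ref{lsc} gives
$z_\lambda\in\cA$ and
\[
I_\lambda(m_sz_\lambda)\le\liminf_nI_\lambda(m_su_n)\le\inf_\cA\Psi_\lambda
\qquad\forall s\in Q .
\]
So $z_\lambda$ is a minimizer, and \eqref{coercive} gives the bound on
its norm.
\end{proof}

For each $\lambda>0$ we fix such a minimizer and a point
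$\sigma_\lambda\in Q$ at which $s\mapsto I_\lambda(m_sz_\lambda)$
attains its maximum over $Q$. The solution in Theorem \ref{main} will be
\begin{equation}\label{def}
u_\lambda=m_{\sigma_\lambda}z_\lambda .
\end{equation}

\section{The behavior of the minimizers as $\lambda\to\infty$}

\begin{proposition}\label{limit}
Let $\lambda_n\to\infty$, $z_n=z_{\lambda_n}$ and
$\sigma_n=\sigma_{\lambda_n}$. There are
$z\in\cA\cap H^1_0(\Omega_\Up)$ and $\sigma\in\operatorname{int}Q$ such
that, along a subsequence:
\begin{itemize}
\item[(i)] $z_n\to z$ in $H^1(\R^3)$ and $\lambda_n\int az_n^2\to0$;
\item[(ii)] $m_\sigma z\in\cM_\Up$ and $J(m_\sigma z)=c_\Up$;
\item[(iii)] $\sigma_n\to\sigma$;
\item[(iv)] $s\mapsto I_{\lambda_n}(m_sz_n)$ is strictly concave on $Q$
for large $n$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\|z_n\|_{\lambda_n}^2\le b$, we may assume that $z_n\to z$ weakly
in $H^1(\R^3)$ and a.e. Then $\|z\|^2\le b$, and $\int az^2=0$ by
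Fatou's lemma. So $z\in H^1_0(\Omega)$ by \eqref{reg}, and $z\in\cA$ by
Lemma \ref{lsc}. Write $z=z'+z''$ with $z'=z\mathbf 1_{\Omega_\Up}$.
Lemma \ref{cube} provides $\sigma\in\operatorname{int}Q$ such that
$w=m_\sigma z'\in\cM_\Up$.

\smallskip
(i) and (ii). We have $m_\sigma z=w+z''$, and these two summands have
disjoint supports. Since $\int F(z'')\le\delta$ and $F\le P$,
\eqref{delta} gives $\int F(z'')\le\frac14\|z''\|^2$. Discarding the
nonnegative nonlocal terms that involve $z''$, we find
\[
I_0(m_\sigma z)\ge J(w)+\tfrac14\|z''\|^2 .
\]
Proposition \ref{exist} and Lemma \ref{lsc}, the latter with
$\lambda=0$, now give
\begin{align*}
c_\Up&\ge I_{\lambda_n}(m_\sigma z_n)
=I_0(m_\sigma z_n)+\frac{\lambda_n}2\int am_\sigma^2z_n^2\\
&\ge J(w)+\frac14\|z''\|^2+\frac14\|m_\sigma(z_n-z)\|^2
+\frac{\lambda_n}2\int am_\sigma^2z_n^2+o_n(1).
\end{align*}
But $J(w)\ge c_\Up$. Hence $J(w)=c_\Up$, $z''=0$, and the two
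nonnegative terms that depend on $n$ tend to zero. This proves (i) and
(ii).

\smallskip
(iii). Let $\sigma^*\in Q$ be a limit point of $(\sigma_n)$. By (i) we
can pass to the limit in
$I_{\lambda_n}(m_{\sigma_n}z_n)\ge I_{\lambda_n}(m_\sigma z_n)$, and we
obtain $J(m_{\sigma^*}z)\ge J(m_\sigma z)$. By (ii) and Corollary
\ref{cor}, $\sigma^*=\sigma$.

\smallskip
(iv). The Hessian of $s\mapsto\|m_su\|^2$ is a continuous function of
$(s,u)\in Q\times H^1(\R^3)$, because multiplication by $m_s$ is smooth
in $s$ in the operator norm. For $u=z$ it is the diagonal matrix with
entries $-\frac14s_j^{-3/2}\|z\mathbf 1_{\Omega_j}\|^2<0$. Since $Q$ is
compact and $z_n\to z$, it is negative definite on all of $Q$ for
$u=z_n$ and $n$ large. Now apply Lemma \ref{concave}.
\end{proof}

\section{A critical point for $I_\lambda$}

\begin{proposition}\label{critical}
Suppose that $N_0(z_\lambda)<\delta$, that
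$\sigma_\lambda\in\operatorname{int}Q$, and that $\sigma_\lambda$ is the
only maximum point of $s\mapsto I_\lambda(m_sz_\lambda)$ on $Q$. Then
$u_\lambda$ is a positive solution of $(P)_\lambda$.
\end{proposition}

\begin{proof}
Write $z,\sigma,u$ for $z_\lambda,\sigma_\lambda,u_\lambda$, and let
$\psi_j=\chi_jm_\sigma^{-4}z\in E$. As $\sigma$ is an interior maximum
point,
\begin{equation}\label{fiber}
I_\lambda'(u)(m_\sigma\psi_j)
=4\,\partial_{s_j}I_\lambda(m_sz)\big|_{s=\sigma}=0
\qquad\forall j\in\Up .
\end{equation}
The matrix $(N_i'(z)\psi_j)_{i,j\in\Up}$ is diagonal, with entries
$\sigma_j^{-1}\int_{\Omega_j}f(z)z\ge\theta/\sigma_j>0$. Given
$\varphi\in E$, the implicit function theorem in $\R\times\R^l$
therefore yields $C^1$ functions $r_j$, with $r_j(0)=0$, such that
\[
\gamma(\tau)=z+\tau\varphi+\sum_{j\in\Up}r_j(\tau)\psi_j
\]
satisfies $N_j(\gamma(\tau))=1$ for $j\in\Up$ and small $|\tau|$. Since
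$N_0(z)<\delta$, we have $\gamma(\tau)\in\cA$ for small $|\tau|$.

Let $s(\tau)$ maximize $s\mapsto I_\lambda(m_s\gamma(\tau))$ on $Q$. As
$\tau\to0$, every limit point of $s(\tau)$ maximizes
$s\mapsto I_\lambda(m_sz)$, so $s(\tau)\to\sigma$. By the minimality of
$z$ and the mean value theorem,
\begin{align*}
0\le\Psi_\lambda(\gamma(\tau))-\Psi_\lambda(z)
&\le I_\lambda(m_{s(\tau)}\gamma(\tau))-I_\lambda(m_{s(\tau)}z)\\
&=I_\lambda'(\xi_\tau)\big(m_{s(\tau)}(\gamma(\tau)-z)\big),
\end{align*}
where $\xi_\tau\to u$ in $E$. Divide by $\tau>0$, let $\tau\to0$ and use
\eqref{fiber}:
\[
0\le I_\lambda'(u)(m_\sigma\gamma'(0))=I_\lambda'(u)(m_\sigma\varphi).
\]
Since $m_\sigma\varphi$ ranges over all of $E$, it follows that
$I_\lambda'(u)=0$.

Testing with $\min\{u,0\}$ shows that $u\ge0$, and $u\neq0$ because
$N_1(z)=1$. Finally, $f(u)\ge0$ and $\lambda a+1+\phi_u$ is locally
bounded, so $u>0$ by the strong maximum principle.
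\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\Up$ and define $u_\lambda$ by \eqref{def}. Given
$\lambda_n\to\infty$, pass to the subsequence of Proposition
\ref{limit}. By (i), $N_0(z_n)\to N_0(z)=0$. Together with (iii) and
(iv), this shows that Proposition \ref{critical} applies for large $n$.
Thus every sequence $\lambda_n\to\infty$ contains terms for which
$u_{\lambda_n}$ is a positive solution. It follows that $u_\lambda$ is a
positive solution of $(P)_\lambda$ for all sufficiently large $\lambda$.
There are finitely many sets $\Up$, so one $\lambda_0$ serves for all of
them.

Along the same subsequence, (i)--(iii) give
\[
u_{\lambda_n}=m_{\sigma_n}z_n\to w:=m_\sigma z\ \text{ in }H^1(\R^3),
\qquad w\in\cM_\Up,\qquad J(w)=c_\Up .
\]
In particular $w\ge0$, and $w=0$ outside $\Omega_\Up$. If
$\varphi\in H^1_0(\Omega_\Up)$, then $a\varphi=0$, and so
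\[
J'(w)\varphi=\lim_nI_0'(u_{\lambda_n})\varphi
=\lim_nI_{\lambda_n}'(u_{\lambda_n})\varphi=0 .
\]
For $j\in\Up$ the set $\Omega_j$ is connected and $w_j\ne0$, so $w>0$ in
$\Omega_j$ by the strong maximum principle. Hence $w$ is a least energy
solution of $(P)_{\infty,\Up}$.
\end{proof}

\begin{remark}\label{rem}
The following examples are not used above. They explain why the two tacit
parts of $(a_1)$ belong to the statement.

Suppose that $\Omega$ is a half-space. Translating a least energy
solution inwards would give a minimizer on the Nehari set that vanishes
on a strip. Such minimizers are solutions (see \cite{SW}), which
contradicts the maximum principle. So no least energy solution exists.

Next, let $B_1$ be the unit ball. Points have zero capacity, so there is
$\varphi\in H^1(\R^3)$ that equals $1$ on $B_1$ and vanishes on a dense
open subset $U$ of $\R^3\setminus\overline{B_1}$. For
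$a=\operatorname{dist}(\cdot,\R^3\setminus U)$ we have $\Omega=B_1$ and
$a\varphi=0$, so \eqref{reg} fails. If solutions converged to a function
$w$ as in Theorem \ref{main}, testing $(P)_\lambda$ with $\varphi$ would
give $\int_{B_1}\Delta w=0$ in the limit. This contradicts Hopf's lemma.
\end{remark}

\end{document}
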